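\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\discrep}{discrep}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\eps}{\varepsilon}
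\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal Discrepancy Bounds for Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Schwede proved that a Richardson variety $X^v_w$ carries a
$\bQ$-divisor $\Delta$ for which all discrepancies of $(X^v_w,\Delta)$ exceed
$-1$. We find the best constant that can replace $-1$, for every Kac-Moody group
and in every characteristic. It is $1$ in the finite simply laced types, $0$ in
types $B$, $C$, $F_4$, $-1/3$ in type $G_2$, and $-1$ in every infinite type. In
particular, the pair can be chosen terminal in types $A$, $D$, $E$, and canonical
in types $B$, $C$, $F_4$.

We also bound the discrepancies of log Fano pairs, on all projected Richardson
varieties of finite type. These varieties are terminal log Fano in type $A$. The
same statement is false in types $D_n$ ($n\geq 6$) and $E_n$.
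\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the Kac-Moody group of a generalized Cartan matrix, not necessarily
symmetrizable, over an algebraically closed field $k$ of any characteristic. Fix
opposite Borel subgroups $B$ and $B^-$, put $T=B\cap B^-$, and let $W$ be the
Weyl group. Two elements $v\leq w$ of $W$ determine the \emph{Richardson variety}
\[
X^v_w:=X^v\cap X_w\subset X:=G/B,\qquad\text{where}\quad
X_w:=\overline{BwB/B},\quad X^v:=\overline{B^-vB/B}.
\]
For symmetrizable $G$ in characteristic zero, S.~Kumar and K.~Schwede \cite{KS}
constructed a $\bQ$-divisor $\Delta$ such that $(X^v_w,\Delta)$ is Kawamata log
terminal (KLT) and log Fano. We ask how mild the singularities become when
$\Delta$ is chosen as well as possible. They are measured by
$\discrep(X^v_w,\Delta)$, the infimum of the discrepancies of exceptional
divisors. This number is $1$ for a smooth variety of dimension at least two with
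$\Delta=0$. Set
\[
\delta(G):=\begin{cases}
1&\text{if $W$ is finite and the Dynkin diagram is simply laced,}\\
0&\text{if $W$ is finite and there is a double edge but no triple edge,}\\
-1/3&\text{if $W$ is finite and there is a triple edge,}\\
-1&\text{if $W$ is infinite.}
\end{cases}
\]
Let $c$ be the supremum of the coefficients of simple coroots in coroots. It is
$1$ in type $A$ and $2$ in types $B,C,D$. It is $3,4,6,4,3$ in types
$E_6,E_7,E_8,F_4,G_2$, and it is $\infty$ if $W$ is infinite.

\begin{mainthm}[Theorems \ref{finite}, \ref{km} and \ref{sharp}]
Let $v\leq w$ and $\eps>0$.
\begin{enumerate}
\item[(a)] There is an effective $\bQ$-divisor $\Delta$ such that
$(X^v_w,\Delta)$ is KLT and
\[
\discrep(X^v_w,\Delta)\geq\delta(G)-\eps .
\]
For every $G$ of rank at least two, $\delta(G)$ is the largest constant for which
this holds for all $v,w,\eps$.
\item[(b)] There is an effective $\bQ$-divisor $\Delta$ such that
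$(X^v_w,\Delta)$ is log Fano and
\[
\discrep(X^v_w,\Delta)\geq 2/c-1-\eps .
\]
The constant $2/c-1$ is optimal in types $A_n$ $(n\geq2)$, $B_n$, $C_n$, $D_n$
$(n\geq6)$, $G_2$, and in all infinite types.
\end{enumerate}
\end{mainthm}

In the finite case we prove (a) for Richardson varieties in every $G/P$, with
$\eps=0$ when $\delta(G)\leq 0$. We prove (b) for all projected Richardson
varieties, for instance positroid varieties. The minimal model program then gives
the following.

\begin{maincor}[Corollary \ref{weakfano}]
In characteristic zero, a projected Richardson variety of classical type is
isomorphic in codimension one to a $\bQ$-factorial weak Fano variety with
canonical singularities. In type $A$ the singularities are terminal.
\end{maincor}

It is natural to hope that a log Fano pair always achieves the bound in (a). We
prove this for Schubert varieties, and disprove it for Richardson varieties of
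types $D_n$ ($n\geq6$) and $E_n$. We do not determine the optimal constant in (b)
for the six types $D_4,D_5,E_6,E_7,E_8,F_4$.

D.~Anderson and A.~Stapledon \cite{AS} showed that Schubert varieties are log
Fano in all characteristics. Projected Richardson varieties are normal and have
rational resolutions \cite{BC, KLS}, and D.~Anderson and S.~Payne \cite{AP}
deduced from \cite{KS} that they are log Fano over $\mathbb{C}$. For the global
$F$-regularity of Richardson varieties in the finite case, see
\cite[\S4.2]{BS}. The closest earlier result on terminal singularities that we
know of is due to N.~Perrin \cite{Pe}: the relative minimal models of minuscule
Schubert varieties are small. More recently, C.~Li, K.~Rietsch and M.~Yang
\cite{LRY} proved that $\bQ$-factorial Schubert varieties of simply laced type
are factorial, and they characterized the Gorenstein ones. In infinite type, our
existence statement is a short step from \cite{KS} and from a normality theorem
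of S.~Kato \cite{Ka}. The main new point there is optimality.

The finite case is treated in Section \ref{secfinite}, on M.~Brion's resolution.
The divisor of \cite{KS} is built from a small multiple of the weight $\rho$. We
replace it by two weights chosen for each valuation separately, estimate the
result with the Cauchy-Schwarz inequality in the coroot lattice, and average the
resulting divisors. The Kac-Moody case follows by adjunction in Section
\ref{seckm}. The upper bounds, in Section \ref{secsharp}, come from families of
rational curves in the boundary of the resolution.

\section{Preliminaries and definitions}

Our terminology is that of \cite{KM, Ko}. A \emph{boundary} on a normal variety
$Y$ will mean an effective $\bQ$-divisor $\Delta$ such that $K_Y+\Delta$ is
$\bQ$-Cartier. A \emph{divisor over $Y$} is a prime divisor $E$ on a normal
variety $Y'$ with a proper birational morphism $g:Y'\to Y$; we identify it with
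its valuation $\ord_E$. It is \emph{exceptional} over $Y$ if $g(E)$ is not a
divisor. Its \emph{log discrepancy} is
\[
A_{Y,\Delta}(E):=1+\ord_E\bigl(K_{Y'}-g^*(K_Y+\Delta)\bigr),
\]
and we write $A_Y$ for $A_{Y,0}$.

\begin{definition}
Let $\discrep(Y,\Delta)$ be the infimum of $A_{Y,\Delta}(E)-1$ over all
exceptional $E$. The pair is \emph{terminal} if this number is positive, and
\emph{canonical} if it is nonnegative. The pair is \emph{KLT} (resp.\ \emph{log
canonical}) if $A_{Y,\Delta}(E)>0$ (resp.\ $\geq0$) for every $E$. A projective
KLT pair with $-K_Y-\Delta$ ample is \emph{log Fano}.
\end{definition}

We need three standard facts about a smooth variety $Z$. They hold in any
characteristic.
\begin{enumerate}
\item[(S1)] If $E$ is exceptional over $Z$, then $A_Z(E)\geq2$, with equality for
the blow-up of a subvariety of codimension two.
\item[(S2)] If an effective divisor $D$ has multiplicity at most $C$ at every
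point, then $\ord_E(D)\leq C\,A_Z(E)$ for all $E$. (In positive characteristic,
use Fedder's criterion and \cite[Theorem 3.3]{HW}.)
\item[(S3)] If $\partial Z$ is a reduced simple normal crossing divisor, then
$A_{Z,\partial Z}\geq0$. For each $C$, only finitely many $E$ satisfy
$A_{Z,\partial Z}(E)=0$ and $A_Z(E)\leq C$. (The center of such an $E$ is a
stratum. If $E$ is exceptional, blowing up this stratum is crepant for the pair
and lowers $A_Z(E)$.)
\end{enumerate}

The first lemma produces one boundary that is nearly as good as the best member
of a given finite family. It is a characteristic-free substitute for the general
pluri-anticanonical divisors of de Fernex and Hacon \cite{dFH}.

\begin{lemma}\label{average}
Let $f:Z\to Y$ be a birational morphism of projective varieties, with $Z$ smooth
and $Y$ normal. Let $\cF$ be a finite set of $\bQ$-linearly equivalent boundaries
on $Y$, and put
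\[
a_{\cF}(E):=\max_{\Delta\in\cF}A_{Y,\Delta}(E).
\]
Assume that $a_{\cF}\geq\kappa A_Z$ for some $\kappa>0$. Let $\eps>0$, and let
$S$ be a finite set of divisors over $Y$. Then there is a boundary $\Delta$,
$\bQ$-linearly equivalent to those in $\cF$, such that
$A_{Y,\Delta}\geq(1-\eps)a_{\cF}$, and $A_{Y,\Delta}=a_{\cF}$ on $S$.
\end{lemma}

\begin{proof}
Fix $\Delta_1\in\cF$ and write the members of $\cF$ as
$\Delta_1+\frac1m\Div(g_i)$. Let $V\subset k(Y)$ be the span of the $g_i$, and
let $d=\dim V$. For $0\neq g\in V$, the divisor
$\Delta_g:=\Delta_1+\frac1m\Div(g)$ is a boundary, and
$A_{Y,\Delta_g}(E)=A_{Y,\Delta_1}(E)-\frac1m\ord_E(g)$. This equals $a_{\cF}(E)$
for all $g$ outside a proper subspace $V_E$ of $V$.

Write $f^*(K_Y+\Delta_g)=K_Z+\Delta_{g,Z}$. Choose a very ample divisor $H$ on
$Z$ such that $H\geq m\Delta_{1,Z}$ and $H+\Div(g)\geq0$ for all nonzero
$g\in V$. The divisors $H+\Div(g)$ have multiplicity at most $C:=H^{\dim Z}$ at
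every point, and they dominate $m\Delta_{g,Z}$. By (S2), for all $g$ and $E$,
\[
A_{Y,\Delta_g}(E)\geq -C\,A_Z(E)\geq-(C/\kappa)\,a_{\cF}(E).
\]
Choose $h_1,\dots,h_M\in V$ outside the $V_E$ with $E\in S$, in such a way that
any $d$ of them are linearly independent. Put
$\Delta=\frac1M\sum_j\Delta_{h_j}$. For every $E$, fewer than $d$ of the $h_j$
lie in $V_E$. Hence
$A_{Y,\Delta}\geq\bigl(1-\frac dM(1+C/\kappa)\bigr)a_{\cF}$, and it suffices to
take $M$ large.
\end{proof}

The second lemma will give upper bounds. Let $Z$ be smooth and projective, with a
reduced simple normal crossing divisor $\partial Z=\sum_j Z_j$ whose nonempty
strata $Z_K:=\bigcap_{j\in K}Z_j$ are irreducible. Let $m=\sum m_je_j$ be a
vector of nonnegative integers whose support indexes a nonempty stratum. The
\emph{monomial valuation} $\ord_m$ gives weight $m_j$ to a local equation $z_j$
of $Z_j$. It can be computed at any closed point of that stratum, as the least
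weight of a monomial in the power series expansion. Given a $\bQ$-divisor
$\Gamma$ whose negative part is supported on $\partial Z$, put
\begin{equation}\label{defA}
A(m):=-\ord_m(\Gamma).
\end{equation}
The inequality below is an elementary relative of the convexity along broken
lines in \cite{GHKK}.

\begin{lemma}\label{curve}
Let $m,m'$ be vectors of nonnegative integers, and let $Z_K\neq\emptyset$.
Suppose that a general point of $Z_K$ lies on a curve $\phi:\bP^1\to Z_K$, of a
fixed numerical class, such that
\[
\phi^*Z_j=m_j[0]+m'_j[\infty]\quad\text{for all }j\notin K.
\]
If the vector $n$ with entries $n_j:=m_j+m'_j-Z_j\cdot\phi$ is nonnegative, then
\[
A(n)\leq A(m)+A(m')+\Gamma\cdot\phi .
\]
\end{lemma}

\begin{proof}
Note that $n$ is supported on $K$. Both sides are linear in $\Gamma$, and they
agree for $\Gamma=Z_j$. So we may assume that $\Gamma$ is an effective divisor,
cut out by a section $s$. Consider the Newton polyhedron of $s$ in the variables
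$z_j$, $j\in K$, and choose a vertex $q$ with $n\cdot q=\ord_n(s)$. Take the
initial form of $s$ for a positive weight that is minimized only at $q$. It is a
nonzero section $s_q$ of $\cO_Z(\Gamma-\sum_Kq_jZ_j)|_{Z_K}$, given locally by
the coefficient of $\prod_Kz_j^{q_j}$ in $s$.

Choose $\phi$ with $\phi^*s_q\neq0$. Every monomial in the expansion of $s$ at
$\phi(0)$ has $m$-weight at least $\ord_m(s)$. Hence $\phi^*s_q$ vanishes at $0$
to order at least $\ord_m(s)-\sum_Km_jq_j$, and similarly at $\infty$. Comparing
with its degree, we get
\[
\Gamma\cdot\phi-\sum_Kq_j\,(Z_j\cdot\phi)\geq
\ord_m(s)+\ord_{m'}(s)-\sum_K(m_j+m'_j)q_j .
\]
This is the required inequality.
\end{proof}

\section{Statement of the main result and its consequences}

\subsection{Notation}
We take $G$ simply connected. The simple roots, simple coroots and fundamental
weights are $\alpha_i$, $\alpha_i^\vee$ and $\omega_i$, and $\rho=\sum\omega_i$.
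All coroots considered are real. Let $Q^\vee$ be the coroot lattice, and let
$\Lambda=\Hom(Q^\vee,\bQ)$ be the space of rational weights. The line bundle
$\cL(\lambda)$ on $X$ is normalized to be globally generated for dominant
integral $\lambda$. In that case $p^\lambda_u$ denotes its extremal weight
section that does not vanish at $uB$. We also write $\cL(\lambda)$ for pullbacks,
and for the $\bQ$-divisor class attached to $\lambda\in\Lambda$.

If $G$ is of finite or affine type, then $Q^\vee$ has an even, $W$-invariant,
positive semidefinite form for which the shortest coroots of each component have
square length $2$. Let $r$ be the least positive integer such that
$(\beta,\beta)\leq2r$ for all coroots $\beta$; in affine type we require in
addition that $r\geq2$. In finite type,
\[
\delta(G)=2/r-1\qquad\text{and}\qquad r\leq c .
\]
For a parabolic subgroup $P\supset B$, a \emph{projected Richardson variety} is
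the image of some $X^v_w$ under $\pi:G/B\to G/P$. The Richardson varieties of
$G/P$ are examples.

\begin{theorem}\label{finite}
Let $G$ be of finite type, and let $\eps>0$.
\begin{enumerate}
\item[(a)] Every Richardson variety $Y\subset G/P$ has a boundary $\Delta$ such
that $(Y,\Delta)$ is KLT and $\discrep(Y,\Delta)\geq2/r-1-\eps$. If $r\geq2$,
this also holds with $\eps=0$.
\item[(b)] Every projected Richardson variety $Y\subset G/P$ has a boundary
$\Delta$, with coefficients at most $\max(0,1-2/r)+\eps$, such that $(Y,\Delta)$
is KLT, $-K_Y-\Delta$ is ample, and
\[
\discrep(Y,\Delta)\geq 2/c-1-\eps .
\]
If $Y$ is a Schubert variety, then $c$ may be replaced by $r$. These statements
also hold with $K_Y+\Delta\sim_\bQ0$ in place of ampleness.
\end{enumerate}
\end{theorem}

Let $\partial X^v_w$ be the union of the Richardson varieties properly contained
in $X^v_w$.

\begin{theorem}\label{km}
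Let $G$ be any Kac-Moody group.
\begin{enumerate}
\item[(a)] The variety $X^v_w$ is normal. Let $H$ be the divisor of
$p^\rho_vp^\rho_w$ on it, and let $N$ exceed the coefficients of $H$. Then
$(X^v_w,\partial X^v_w-H/N)$ is log Fano.
\item[(b)] If $G$ is of affine type and $\eps>0$, then $X_w$ has a boundary
$\Delta$ such that $(X_w,\Delta)$ is log Fano and
$\discrep(X_w,\Delta)\geq2/r-1-\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $G$ have rank at least two, and let $\eps>0$. There are $v\leq w$
such that $\discrep(X^v_w,\Delta)\leq\delta(G)+\eps$ for every boundary $\Delta$.
\item[(b)] Let $G$ be of type $D_n$ $(n\geq6)$, $E_6$, $E_7$ or $E_8$. There are
$v\leq w$ such that $\discrep(X^v_w,\Delta)<0$ whenever $(X^v_w,\Delta)$ is log
Fano. There is also a projected Richardson variety $Y$ such that
$\discrep(Y,\Delta)\leq0$ for every boundary $\Delta$.
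\end{enumerate}
\end{theorem}

Together these theorems give the Main Theorem. Their proofs occupy the next three
sections. We first record two consequences in which no boundary appears.

\begin{corollary}\label{small}
Let $Y\subset G/P$ be a Richardson variety, with $G$ of finite type. Let
$g:\hat Y\to Y$ be a proper birational morphism contracting no divisor, with
$\hat Y$ normal and $K_{\hat Y}$ $\bQ$-Cartier. Then
$\discrep(\hat Y,0)\geq\delta(G)$. In particular, a $\bQ$-Gorenstein Richardson
variety is terminal in types $A,D,E$, and canonical in types $B,C,F_4$.
\end{corollary}

\begin{proof}
For a boundary $\Delta$ on $Y$ we have
$K_{\hat Y}+g_*^{-1}\Delta=g^*(K_Y+\Delta)$. Hence
$\discrep(\hat Y,0)\geq\discrep(Y,\Delta)$. Let $\eps\to0$ in Theorem
\ref{finite}(a).
\end{proof}

\begin{corollary}\label{weakfano}
Let $k$ have characteristic zero. Let $Y$ be a projected Richardson variety of
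classical type, or a Schubert variety of type $E_n$ or $F_4$. Then $Y$ is
isomorphic in codimension one to a $\bQ$-factorial projective variety $Y'$ with
canonical singularities and with $-K_{Y'}$ nef and big. The variety $Y'$ is
terminal in type $A$, and also for Schubert varieties of types $D$ and $E$.
\end{corollary}

\begin{proof}
Since $Y$ carries a log Fano pair, it has a small $\bQ$-factorialization $Y_1$
which is a Mori dream space with $-K_{Y_1}$ big
\cite[Corollaries 1.3.2 and 1.4.3]{BCHM}. The $(-K_{Y_1})$-minimal model program
ends with a $\bQ$-factorial variety $Y'$ such that $-K_{Y'}$ is nef and big. A
divisor contracted by this program would occur in all effective $\bQ$-divisors
$\Delta\sim_\bQ-K_Y$, with coefficient bounded away from zero. As $r\leq2$,
Theorem \ref{finite}(b) excludes this. So $Y$ and $Y'$ are isomorphic in
codimension one. If $K_Y+\Delta\sim_\bQ0$, then $(Y,\Delta)$ and its transform on
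$Y'$ have the same discrepancies. Thus
$\discrep(Y',0)\geq\discrep(Y,\Delta)$, and we let $\eps\to0$ in Theorem
\ref{finite}(b).
\end{proof}

\section{Proof of Theorem \ref{finite}: Finite case}\label{secfinite}

\subsection{BSDH desingularization}\label{bsdh}
In this subsection $G$ is arbitrary. Let $\fw=(s_{i_1},\dots,s_{i_n})$ be a
reduced word for $w$. The Bott-Samelson-Demazure-Hansen (BSDH) variety $Z_\fw$
consists of the \emph{galleries} $(y_0=B,y_1,\dots,y_n)$ in $X$ such that
$y_{j-1}$ and $y_j$ have the same image in $G/P_{i_j}$, where $P_i$ is the
minimal parabolic subgroup attached to $\alpha_i$. The last member $y_n$ defines
a resolution $Z_\fw\to X_w$. The divisors $Z_j=\{y_{j-1}=y_j\}$ form a simple
normal crossing divisor $\partial Z_\fw$, whose complement is the cell
$C_w=BwB/B$. The normal bundle of $Z_j$ is the pullback of $\cL(\alpha_{i_j})$ by
$y_j$. The coroots
\[
\gamma_j:=s_{i_n}\cdots s_{i_{j+1}}\alpha_{i_j}^\vee
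\]
are distinct, and they are the \emph{inversions} of $w$, that is, the positive
coroots $\gamma$ with $w\gamma<0$. Deleting the $j$-th letter of $\fw$ gives a
word for $ws_{\gamma_j}$. We have (cf.\ \cite{De}, \cite[\S2.2]{BK}, \cite{Ma})
\begin{equation}\label{bsformulas}
K_{Z_\fw}+\partial Z_\fw\sim-\cL(\rho),\qquad
\Div(p_w^\lambda)=\sum_j\pa{\lambda}{\gamma_j}Z_j .
\end{equation}

\subsection{Desingularization of projected Richardson varieties}\label{brion}
Let $G$ be of finite type, and let $Y\subset G/P$ be a projected Richardson
variety. By \cite[\S\S2--4]{KLS}, $Y$ is normal and $Y=\pi(X^v_w)$ for some $w$
in the set $W^P$ of minimal coset representatives. For a Schubert variety we take
$v=e$. Let $Z^\fv\to X^v$ be the translate by the longest element $w_0$ of a BSDH
resolution of $X_{w_0v}$, and denote its coroots by $\gamma'_j$. Brion's
resolution is
\[
f:Z:=Z_\fw\times_XZ^\fv\longrightarrow X^v_w\longrightarrow Y .
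\]
We write $Z_j$ and $Z'_j$ for the preimages in $Z$ of the boundary divisors of
the two factors, omit the empty ones, and call their sum $\partial Z$.

Since $\Lie B+\Lie B^-=\Lie G$, the strata of the two factors are transverse over
$X$. So $Z$ is smooth, $\partial Z$ has simple normal crossings, and adjunction
gives
\begin{equation}\label{cy}
K_Z+\partial Z\sim0
\end{equation}
(cf.\ \cite[\S4]{KS}, \cite[Appendix]{KLS}). The triples
$(g,z,z')\in G\times Z_\fw\times Z^\fv$ such that $g$ takes the end of $z$ to the
end of $z'$ form an irreducible variety. Its open subset $g\in B^-B$ is
isomorphic to $U^-\times B\times Z$, where $U^-$ is the unipotent radical of
$B^-$. Hence $Z$ is irreducible. Applied to subwords, the same argument shows
that every nonempty stratum is irreducible.

Because $w\in W^P$, the map $f$ is an open immersion on $Z\setminus\partial Z$.
Counting dimensions, we see that $\ell(ws_{\gamma_j})=\ell(w)-1$ whenever $Z_j$
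is not exceptional over $Y$. The same holds for $Z'_j$, with $w_0v$ in place of
$w$.

For $\lambda,\mu\in\Lambda$, \eqref{bsformulas} and linearity give
\begin{equation}\label{defH}
H(\lambda,\mu):=\sum_j\pa{\lambda}{\gamma_j}Z_j+\sum_j\pa{\mu}{\gamma'_j}Z'_j
\ \sim_\bQ\ \cL(\lambda+\mu).
\end{equation}
For a divisor $E$ over $Y$, define elements of $Q^\vee$ by
\[
\gamma(E):=\sum_j\ord_E(Z_j)\,\gamma_j,\qquad
\gamma'(E):=\sum_j\ord_E(Z'_j)\,\gamma'_j,
\]
and put
\[
a_{\lambda,\mu}(E):=A_{Z,\partial Z}(E)+\pa{\lambda}{\gamma(E)}
+\pa{\mu}{\gamma'(E)} .
\]
This is the log discrepancy of $E$ with respect to
$(Z,\partial Z-H(\lambda,\mu))$.

\subsection{Two lemmas on coroots}

\begin{lemma}\label{cs}
Let $G$ be of finite or affine type, and let $\eta\in Q^\vee$ satisfy
$(\eta,\eta)>0$. Put
\[
\lambda_\eta:=\frac{2\,(\eta,\,\cdot\,)}{r\,(\eta,\eta)}\in\Lambda .
\]
Then $\pa{\lambda_\eta}{\eta}=2/r$. Moreover, $\pa{\lambda_\eta}{\beta}\leq1$ for
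every positive or negative coroot $\beta$, unless $r=1$ and $\beta=\eta$.
\end{lemma}

\begin{proof}
Write $(\eta,\eta)=2n$, with $n$ a positive integer. By the Cauchy-Schwarz
inequality,
\[
(\eta,\beta)^2\leq4nr\leq(nr+1)^2 .
\]
If the integer $(\eta,\beta)$ exceeds $nr$, both inequalities are equalities.
Then $n=r=1$, the form is definite, and $\beta=\eta$.
\end{proof}

In particular, $\pa{\lambda_\eta/2}{\beta}\leq1$ without exception. For results
related to the next lemma, see \cite{En, LRY}.

\begin{lemma}\label{cover}
Let $r=1$, and let $\beta$ be an inversion of $w$ with
$\ell(ws_\beta)=\ell(w)-1$. Then $\beta$ is not a sum of two or more inversions
of $w$, even with repetitions.
\end{lemma}

\begin{proof}
Suppose that it is. Each summand $a$ differs from $\beta$, so $(\beta,a)\leq1$.
Since $(\beta,\beta)=2$, some summand has $(\beta,a)=1$. Then $b:=\beta-a$ is a
coroot and a sum of inversions, hence an inversion. We have $s_\beta=s_as_bs_a$,
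and the coroots $wa$, $ws_ab=w\beta$ and $ws_as_ba=wb$ are negative. Thus
$w>ws_a>ws_as_b>ws_\beta$, contrary to the assumption on lengths.
\end{proof}

\subsection{The choice of weights}
Let $\cP$ be the rational polytope of pairs $(\lambda,\mu)$ such that
$|\pa{\lambda}{\alpha_i^\vee}|\leq2$ and $|\pa{\mu}{\alpha_i^\vee}|\leq2$ for all
$i$, and such that $f_*(\partial Z-H(\lambda,\mu))$ is effective. The last
condition says that $\pa{\lambda}{\gamma_j}\leq1$ and
$\pa{\mu}{\gamma'_j}\leq1$ for the components of $\partial Z$ that are not
exceptional over $Y$. Let $\cP^+\subset\cP$ be the subpolytope on which
$\lambda+\mu$ is dominant.

\begin{proposition}\label{weights}
Let $E$ be a divisor over $Y$.
\begin{enumerate}
\item[(i)] If $E$ is exceptional, then $\max_{\cP}a_{\lambda,\mu}(E)\geq2/r$. For
$r\geq2$, equality implies $A_{Z,\partial Z}(E)=0$.
\item[(ii)] If $E$ is exceptional, then
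$\max_{\cP^+}a_{\lambda,\mu}(E)\geq2/c$. If also $v=e$, this maximum is at least
$2/r$.
\item[(iii)] If $E$ is a divisor on $Y$, then
$\max_{\cP^+}a_{\lambda,\mu}(E)\geq\min(1,2/r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma=\gamma(E)$ and $\gamma'=\gamma'(E)$. Both are nonnegative
combinations of simple coroots.

\smallskip\noindent
\emph{Case 1: $\gamma=\gamma'=0$.} The center of $E$ meets
$Z\setminus\partial Z$, where $f$ is an open immersion. Hence
$a_{0,0}(E)=A_Z(E)$ is at least $2$ if $E$ is exceptional over $Y$, and is $1$
otherwise.

\smallskip\noindent
\emph{Case 2: $\gamma+\gamma'\neq0$, and no simple coroot occurs in both $\gamma$
and $\gamma'$.} Put $\eta=\gamma-\gamma'\neq0$. If
$(\lambda_\eta,-\lambda_\eta)\in\cP^+$, all three assertions follow from
\[
a_{\lambda_\eta,-\lambda_\eta}(E)=A_{Z,\partial Z}(E)+2/r .
\]
Otherwise, by Lemma \ref{cs}, $r=1$ and $\eta$ is $\gamma_j$ or $-\gamma'_j$ for
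a nonexceptional component of $\partial Z$. The two possibilities are treated
alike, so let $\eta=\gamma_j$. Then $\gamma'=0$ and $\gamma=\gamma_j$. Lemma
\ref{cover} gives $\ord_E(\partial Z)=\ord_E(Z_j)=1$. The pair
$(\lambda_\eta/2,-\lambda_\eta/2)$ lies in $\cP^+$ and has the value
\[
A_{Z,\partial Z}(E)+1=A_Z(E)\geq 1.
\]
If $E$ is exceptional over $Y$, then $E\neq Z_j$. So $E$ is exceptional over $Z$,
and this value is at least $2$.

\smallskip\noindent
\emph{Case 3: some $\alpha_i^\vee$ occurs in both $\gamma$ and $\gamma'$.} Then
$\ord_E(\partial Z)\geq2$, so $E$ is exceptional. The pair
$(\lambda_\gamma/2,\lambda_{\gamma'}/2)$ lies in $\cP$ and has the value
$A_{Z,\partial Z}(E)+2/r$. The pair $(\omega_i/c,\omega_i/c)$ lies in $\cP^+$ and
has value at least $2/c$. If $v=e$, the coroot $\gamma'_j$ of a nonexceptional
$Z'_j$ is simple. Hence $(\lambda_\gamma/2,\rho)$ lies in $\cP^+$, and its value
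is at least $1/r+1\geq2/r$.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}\label{proof}
Let $N$ be the largest height of a coroot. The point $o:=(\rho/N,\rho/N)$ lies in
$\cP^+$, and
\begin{equation}\label{izumi}
a_{o}(E)\geq A_{Z,\partial Z}(E)+\tfrac1N\ord_E(\partial Z)\geq\tfrac1NA_Z(E).
\end{equation}
Let $\cR\subset\cP$ be a rational polytope containing $o$. Let $\nu$ be a
rational character of $P$ such that $\lambda+\mu-\nu$ is dominant for all
$(\lambda,\mu)\in\cR$. For each vertex $(\lambda,\mu)$ of $\cR$, choose finitely
many effective $\bQ$-divisors $M\sim_\bQ\cL(\lambda+\mu-\nu)$ on $Z$ with no
common point, and put
\[
\Delta_Z:=\partial Z-H(\lambda,\mu)+M,\qquad\Delta:=f_*\Delta_Z\geq0 .
\]
By \eqref{cy} and \eqref{defH}, $K_Z+\Delta_Z\sim_\bQ-f^*\cL(\nu)$. Therefore
$K_Y+\Delta\sim_\bQ-\cL(\nu)$ and $K_Z+\Delta_Z=f^*(K_Y+\Delta)$, so that
$A_{Y,\Delta}(E)=a_{\lambda,\mu}(E)-\ord_E(M)$. For each $E$ and each vertex,
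some $M$ has $\ord_E(M)=0$. Thus we obtain a finite family $\cF(\cR,\nu)$ of
$\bQ$-linearly equivalent boundaries with
\begin{equation}\label{family}
a_{\cF(\cR,\nu)}(E)=\max_{(\lambda,\mu)\in\cR}a_{\lambda,\mu}(E).
\end{equation}
By \eqref{izumi}, Lemma \ref{average} applies to this family. The resulting pair
is KLT when $\eps<1$.

\smallskip\noindent
\emph{Proof of (b).} For a small rational $t\geq0$, take
\[
\cR=(1-t)\cP^++t\,o,\qquad \nu=\frac{2t}{N}\sum\omega_i,
\]
where the sum runs over the fundamental weights that are characters of $P$. Then
$\cL(\nu)$ is ample on $Y$ if $t>0$, and trivial if $t=0$. The maximum in
\eqref{family} is at least $(1-t)\max_{\cP^+}a_{\lambda,\mu}(E)$. Now Lemma
\ref{average} and Proposition \ref{weights}(ii) give the bound on discrepancies,
and Proposition \ref{weights}(iii) gives the bound on coefficients.

\smallskip\noindent
\emph{Proof of (a).} It is enough to find a family $\cF$, satisfying the
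hypotheses of Lemma \ref{average}, with the following property.
\begin{enumerate}
\item[$(*)$] We have $a_\cF(E)\geq2/r$ for all exceptional $E$. If $r\geq2$, the
set $S$ of exceptional $E$ for which equality holds is finite.
\end{enumerate}
Indeed, the statement with $\eps>0$ then follows from that lemma. The values of
$a_\cF$ have a common denominator. So for $r\geq2$ the lemma, applied to $S$ and
a small enough $\eps$, gives $A_{Y,\Delta}(E)\geq2/r$ for all exceptional $E$.

If $P=B$, take $\cF=\cF(\cP,-4\rho)$. It satisfies $(*)$ by Proposition
\ref{weights}(i), \eqref{izumi} and (S3).

For general $P$, the preimage $Y'=\pi^{-1}(Y)$ is a Richardson variety in $G/B$,
so it has a family $\cF'$ satisfying $(*)$. Choose $m$ such that $m\Delta'$ is
integral and $m(K_{Y'}+\Delta')$ is Cartier for all $\Delta'\in\cF'$. Choose a
character $\nu$ of $P$, with $-\nu$ dominant, such that
$\cO_Y(-mK_Y)\otimes\cL(-m\nu)$ is generated by finitely many nonzero global
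sections $\sigma_l$. Let $\cF$ consist of $\cF(\{o\},\nu)$ and the boundaries
$\Delta_l=\frac1m\Div(\sigma_l)$.

The map $\pi:Y'\to Y$ is a Zariski locally trivial bundle with fiber $P/B$. So a
divisor $E$ over $Y$ pulls back to a divisor $E'$ over $Y'$, which determines $E$
and is exceptional when $E$ is. Locally on $Y'$, the sheaf $\cO_{Y'}(-mK_{Y'})$
is isomorphic to $\pi^*\cO_Y(-mK_Y)$. Hence, for $\Delta'\in\cF'$, the divisor
$m\Delta'$ is locally cut out by an $\cO_{Y'}$-linear combination of the
$\pi^*\sigma_l$. It follows that
\[
A_{Y',\Delta'}(E')\leq\max_lA_{Y',\pi^*\Delta_l}(E')=\max_lA_{Y,\Delta_l}(E).
\]
Thus $a_\cF(E)\geq a_{\cF'}(E')$, and $\cF$ satisfies $(*)$.\qed

\section{Proof of Theorem \ref{km}: Kac-Moody case}\label{seckm}

We use the flag varieties over $k$ constructed in \cite{Ma, Ma2, Ka}. In this
section $C^v$ is the orbit of $vB$, in the thick flag scheme, under the completed
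negative unipotent group $\hat U^-$, and $X^v=\bigsqcup_{u\geq v}C^u$ is its
closure. This does not change $X^v_w$. For every generalized Cartan matrix and
every $k$, the variety $X_w$ is normal by O.~Mathieu \cite{Ma}, and the scheme
$X^v$ is normal by S.~Kato \cite[Theorem C]{Ka}. Put $C^v_w=C^v\cap C_w$.

\begin{lemma}\label{normal}
The variety $X^v_w$ is normal and irreducible of dimension $\ell(w)-\ell(v)$, and
$C^v_w$ is a smooth dense open subset. If $v'\leq w$ covers $v$, then $X^v_w$ is
smooth along $C^{v'}_w$.
\end{lemma}

\begin{proof}
We follow \cite{KWY}. The open set $O_u=uC^e$ is a principal homogeneous space
under $u\hat U^-u^{-1}$. This group is the product, in either order, of its
subgroups corresponding to positive and to negative roots, whose orbits through
$uB$ are $C_u$ and $C^u$. The two factorizations give an isomorphism
$O_u\simeq C_u\times C^u$. Its first component preserves the cells $C^v$, and its
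second component preserves the cells $C_w$. For $v\leq u\leq w$ we get
\begin{gather*}
O_u\cap X_w\simeq C_u\times(C^u\cap X_w),\qquad
O_u\cap X^v\simeq(C_u\cap X^v)\times C^u,\\
O_u\cap X^v_w\simeq(C_u\cap X^v)\times(C^u\cap X_w).
\end{gather*}
By the first isomorphism, $C^u_w$ is smooth and irreducible of dimension
$\ell(w)-\ell(u)$. By the first two, both factors in the third are normal and
irreducible. The sets $O_u\cap X^v_w$ cover $X^v_w$, and each of them meets
$C^v_w$. This proves the first assertion. For $u=v'$, the factor $C_u\cap X^v$ is
a normal curve, which proves the second.
\end{proof}

The next proof uses adjunction along a chain of strata, as in \cite[\S5]{KLS}.

\begin{proposition}\label{lc}
We have $K_{X^v_w}+\partial X^v_w\sim_\bQ0$, and $(X^v_w,\partial X^v_w)$ is log
canonical.
\end{proposition}

\begin{proof}
We use induction on $\ell(v)$. Let $v=e$. By \eqref{bsformulas}, the divisor
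$D=\partial Z_\fw+\Div(p^\rho_e)$ is anticanonical on $Z_\fw$, and $p^\rho_e$
does not vanish at the point $\bigcap_jZ_j$. In characteristic $p$, it follows
that $(p-1)D$ is the divisor of a Frobenius splitting
\cite[Proposition 1.3.11]{BK}. So $(Z_\fw,D)$ is $F$-pure, and hence log
canonical \cite[Theorem 3.3]{HW}. Since the pair is defined over $\bZ$, it is
also log canonical in characteristic zero \cite[Theorem 3.7]{HW}. As
$K_{Z_\fw}+D\sim0$, the direct image of $D$ on $X_w$ is anticanonical and defines
a log canonical pair. It is therefore reduced. Its support is $\partial X^e_w$,
so the case $v=e$ is proved.

Assume the result for $Y=X^v_w$, and let $S=X^{v'}_w$, where $v'$ covers $v$. The
divisor $S$ is normal by Lemma \ref{normal}. By adjunction
\cite[Definition 4.2 and Lemma 4.8]{Ko},
\[
(K_Y+\partial Y)|_S\sim_\bQ K_S+\Theta,
\]
where the different $\Theta$ is effective and $(S,\Theta)$ is log canonical.
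Along $C^{v'}_w$, the variety $Y$ is smooth and $S$ is the only component of
$\partial Y$. So $\Theta$ is supported on $\partial S$.

Every component of $\partial S$ lies on a second component of $\partial Y$. For
$X^{v'}_{w'}$ this is $X^v_{w'}$. For $X^{v''}_w$ it is $X^{v_1}_w$, where $v_1$
is the other middle element of the length two interval $[v,v'']$. At a
codimension two point of a log canonical pair where two components of coefficient
one meet, the different has coefficient one \cite[Theorems 2.31 and 3.36]{Ko}.
Hence $\Theta=\partial S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{km}]
(a) We conclude as in \cite{KS}. Put $Y=X^v_w$ and $\Delta=\partial Y-H/N$. The
ample divisor $H$ has support $\partial Y$, and $-K_Y-\Delta\sim_\bQ H/N$. In
\[
A_{Y,\Delta}(E)=A_{Y,\partial Y}(E)+\ord_E(H)/N
\]
both terms are nonnegative. The second is positive if the center of $E$ lies in
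$\partial Y$. Otherwise the first is positive, since $C^v_w$ is smooth.

(b) Use the resolution $f:Z=Z_\fw\to X_w$. Let $\cR$ be the polytope of those
$\lambda\in\Lambda$ with $|\pa{\lambda}{\alpha_i^\vee}|\leq1$ and
$\pa{\lambda}{\gamma_j}\leq1$ for all $i,j$. Let $t>0$ be small and rational. For
$\lambda\in(1-t)\cR$, the weight $\lambda+(1-t)\rho$ is dominant. Repeat the
construction of \S\ref{proof} with the vertices $\lambda$ of $(1-t)\cR$ and with
\[
\Delta_Z=\partial Z-\sum_j\pa{\lambda}{\gamma_j}Z_j+M,\qquad
M\sim_\bQ\cL(\lambda+(1-t)\rho).
\]
By \eqref{bsformulas}, we obtain a finite family $\cF$ of boundaries with
$-K_{X_w}-\Delta\sim_\bQ\cL(t\rho)$ and
\[
a_\cF(E)=A_{Z,\partial Z}(E)+(1-t)\max_{\lambda\in\cR}\pa{\lambda}{\gamma(E)}.
\]
Since $\cR$ contains a positive multiple of $\rho$, Lemma \ref{average} applies,
as in \eqref{izumi}. Let $E$ be exceptional and $\gamma=\gamma(E)$. If
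$\gamma=0$, then $a_\cF(E)\geq2$. Otherwise $\gamma$ is positive and $w\gamma$ is
negative. The radical of the form is fixed by $W$, so $(\gamma,\gamma)>0$. By
Lemma \ref{cs}, $\lambda_\gamma\in\cR$, and hence $a_\cF(E)\geq2(1-t)/r$.
\end{proof}

\section{Proof of Theorem \ref{sharp}: Optimality}\label{secsharp}

Let $f:Z\to Y$ be one of the resolutions of \S\ref{bsdh} and \S\ref{brion}, and
let $\Delta$ be any boundary on $Y$. We apply Lemma \ref{curve} to
\[
\Gamma:=f^*(K_Y+\Delta)-K_Z-\partial Z .
\]
Let $e_j$ and $e'_j$ be the basis vectors belonging to $Z_j$ and $Z'_j$. In the
notation \eqref{defA}, $A(e_j)=A_{Y,\Delta}(Z_j)$, and this is at most $1$ if
$Z_j$ is not exceptional. Likewise, $A(e_j+e'_l)$ is the log discrepancy of the
blow-up of $Z_j\cap Z'_l$. For both resolutions, $\Gamma\cdot\phi=0$ if $f$
contracts the curve $\phi$.

\begin{lemma}\label{mesh}
Let $a<b$ be the positions of two successive occurrences of $s_i$ in $\fw$, and
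put
\[
n=-\sum_{a<l<b}\pa{\alpha_{i_l}}{\alpha_i^\vee}\,e_l .
\]
Let $e'$ be zero or one of the $e'_j$. Let $Z_K$ be the intersection of the $Z_l$
with $a<l<b$, and also of $Z'_j$ if $e'=e'_j$. If $Z_K\neq\emptyset$, then
\[
A(n+e')\leq A(e_a)+A(e_b+e').
\]
\end{lemma}

\begin{proof}
On $Z_K$ we have $y_a=\dots=y_{b-1}$. This point lies in the same fiber of
$X\to G/P_i$ as $y_{a-1}$ and $y_b$, and $y_{a-1}\neq y_b$ at a general point of
$Z_K$. Let it move in that fiber, keeping everything else fixed. The resulting
curve is contracted by $f$. It meets $Z_a$ once and $Z_b$ once, at distinct
points. It has degree $\pa{\alpha_{i_l}}{\alpha_i^\vee}$ on $Z_l$ for $a<l<b$,
and degree zero on the remaining components. Apply Lemma \ref{curve} with $m=e_a$
and $m'=e_b+e'$.
\end{proof}

\subsection{Part (a) in finite type}
For $r=1$, take $X^v_w=X$ and use (S1). For $r\geq2$, choose $i,j$ with
$\pa{\alpha_j}{\alpha_i^\vee}=-r$, and let $Y=X_w$ with $\fw=(s_i,s_j,s_i)$. In
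$Z_\fw$, the divisor $Z_2$ is exceptional, while $Z_1$ and $Z_3$ are not. Lemma
\ref{mesh} gives $rA(e_2)\leq A(e_1)+A(e_3)\leq2$. Thus
$\discrep(Y,\Delta)\leq2/r-1$.

\subsection{Part (b)}
The Dynkin diagram properly contains a diagram of type $D_5$. Label the latter so
that $0,1,2$ is a path and $3,4$ are joined to $2$. Let $W_4\subset W_5$ be the
parabolic subgroups on $\{1,2,3,4\}$ and $\{0,\dots,4\}$, with longest elements
$w_4$ and $w_5$. Put
\[
s=s_2,\qquad x=s_1s_3s_4,\qquad u=w_0w_4,\qquad w=u\,sxs,\qquad v=w_0w .
\]
The expression $w_4=(xs)^3=(sx)^3$ is reduced. So $v=xsx$, and
$\ell(vs)=\ell(v)+1$. The element $u$ is minimal in $uW_4$, and it has the
length-additive factorization
\[
u=(w_0w_5)\cdot s_0s_1s_2s_3s_4s_2s_1s_0 .
\]
The first factor makes the highest root negative, so its reduced words contain
$s_3$ and $s_4$. The second contains the subword $s_1s_2s_3s_4s_1$. Hence
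\[
v\leq u,\qquad vs\leq us\leq ws .
\]

Let $Y=X^v_w$. For both $w$ and $w_0v=w$, use one reduced word ending in
$(s,s_1,s_3,s_4,s)$, and let $a$ and $b$ be the positions of these two letters
$s$. Put $n=\sum_{a<l<b}e_l$ and $n'=\sum_{a<l<b}e'_l$. Deleting the letter at
$a$ leaves a reduced word for $uxs\geq v$. So $Z_a$ and $Z'_a$ map birationally
onto the divisors $X^v_{uxs}$ and $X_w^{w_0uxs}$, and $A(e_a),A(e'_a)\leq1$. The
stratum $Z_b\cap Z'_b$ is nonempty because $vs\leq ws$. Let $E$ be the
exceptional divisor of its blow-up, and put
$A_E=A_{Y,\Delta}(E)=A(e_b+e'_b)$.

Since $vs\leq us$, Lemma \ref{mesh} applies with $e'=e'_b$. By symmetry it also
applies with the two factors exchanged. This gives
\begin{equation}\label{first}
A(n+e'_b)\leq1+A_E,\qquad A(n'+e_b)\leq1+A_E .
\end{equation}

Let $P$ be the parabolic subgroup on $\{1,3,4\}$, so that
$P/B\simeq(\bP^1)^3$. On $Z_b\cap Z'_b$, the members $y_a,y'_a$ of the two
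galleries and their common end $y$ lie in one fiber of $\pi$. If the galleries
are fixed up to position $a$, then $y$ can move freely in this fiber. For
$a<l<b$, the divisor $Z_l$ (resp.\ $Z'_l$) is the locus where one of the three
coordinates of $y$ agrees with that of $y_a$ (resp.\ $y'_a$). These six divisors
cut out distinct strata. So at a general point we may choose coordinates with
\[
y_a=(0,0,0),\qquad y'_a=(\infty,\infty,\infty),\qquad y=(1,1,1).
\]
Moving $y$ along $(t,t,t)$ defines a curve $\phi$. It meets each of the three
$Z_l$ once at $0$, and each of the three $Z'_l$ once at $\infty$. It has degree
$\pa{\alpha_2}{\alpha_1^\vee+\alpha_3^\vee+\alpha_4^\vee}=-3$ on $Z_b$ and on
$Z'_b$, and it misses the other components. Lemma \ref{curve}, with $m=n+e'_b$
and $m'=n'+e_b$, gives
\[
4A_E\leq A(n+e'_b)+A(n'+e_b)+\Gamma\cdot\phi .
\]
Together with \eqref{first} and \eqref{cy}, this yields
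\begin{equation}\label{second}
2A_E\leq2+(K_Y+\Delta)\cdot f_*\phi .
\end{equation}
If $-K_Y-\Delta$ is ample, we conclude that $A_E<1$.

Now replace $Y$ by $\pi(X^v_w)\subset G/P$. Both $w$ and $uxs$ lie in $W^P$. So
$Z$ is again a resolution of $Y$, and $Z_a,Z'_a$ are again nonexceptional. Thus
\eqref{second} still holds. This time $f$ contracts $\phi$, and so $A_E\leq1$ for
every boundary. This proves (b).

\medskip
It remains to prove (a) when $W$ is infinite. The Richardson varieties of a
subdiagram are Richardson varieties of $G$. We may therefore assume that every
proper subdiagram is of finite type. Then $G$ is of affine or indefinite type.

\subsection{Part (a) in affine type}
Realize $W$ as the affine Weyl group of a finite root system, and the roots of
$G$ as affine functions on its apartment. Let $\alpha$ be a simple root of the
finite root system; after scaling, $\alpha$ is also a root of $G$. Let $\sigma_j$
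be the reflection in the wall $\alpha=j$, so that $\sigma_1\sigma_0$ is the
translation by $\alpha^\vee$. Choose $v$ whose alcove lies in a strip
$n<\alpha<n+1$, deep inside the dominant chamber. The integer $n$ can be made as
large as we like. Put $w=\sigma_1\sigma_0v=\sigma_{n+2}\sigma_{n+1}v$. Counting
walls, we find
\[
\ell(w)-\ell(v)=\sum_{\beta>0}\pa{\beta}{\alpha^\vee}=2,
\]
where $\beta$ runs over the positive finite roots. The middle elements of $[v,w]$
are $\sigma_0v=\sigma_1w$ and $\sigma_{n+1}v=\sigma_{n+2}w$.

Thus $Y=X^v_w$ is a normal surface. The weights of its two $T$-stable curves
through $wB$ are, up to a common sign, positive multiples of $1-\alpha$ and
$n+2-\alpha$. They are independent, so $Y$ is a toric surface for a quotient of
$T$. The character lattice of this quotient lies in the root lattice of $G$, has
rank two, and contains the roots of $\sigma_0$ and $\sigma_1$. Hence, in the
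coordinates dual to $(\alpha,1)$, the cocharacter lattice lies between $d\bZ^2$
and $d^{-1}\bZ^2$ for an integer $d$ independent of $n$.

Up to sign, the cone of the fixed point $wB$ is spanned by $(1,1)$ and
$(-n-2,-1)$. The log discrepancy of $(Y,0)$ is given by the linear function on
this cone with value $1$ on the two primitive generators. This function is at
most $d$ on each of the two vectors above. So it is at most $2d^2/(n+1)$ on the
interior lattice point $(-d,0)$. For every boundary $\Delta$ we obtain
\[
\discrep(Y,\Delta)\leq\discrep(Y,0)\leq\frac{2d^2}{n+1}-1 .
\]

\subsection{Part (a) in indefinite type}
We first choose a vertex $i$ such that, for the set $J$ of the other vertices,
the longest element $w_J$ acts as $-1$ on the span of the roots in $J$. In rank
two, any vertex will do. In rank three, some pair of simple reflections has
product of even order, since otherwise $G$ is affine. In higher rank, the Coxeter
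graph is compact hyperbolic with labels in $\{3,4,6\}$. It is then a cycle with
labels $(3,3,3,4)$, $(3,4,3,4)$ or $(3,3,3,3,4)$ \cite[\S6.9]{Hu}, and we can
take $J$ of Coxeter type $B_3$ or $B_4$.

Let $\xi$ be the rational combination of the $\alpha_j^\vee$, $j\in J$, such that
$\zeta:=\alpha_i^\vee+\xi$ is annihilated by all $\alpha_j$, $j\in J$. Then $\xi$
is dominant for $J$, so its coefficients are nonnegative. Since $G$ is
indefinite, $\pa{\alpha_i}{\zeta}<0$ by \cite[Theorem 4.3]{Kac}. As
$2\xi=w_J\alpha_i^\vee-\alpha_i^\vee$ lies in $Q^\vee$, the number
\[
D:=-2\pa{\alpha_i}{\xi}=4-2\pa{\alpha_i}{\zeta}
\]
is an integer, and $D\geq5$.

Let $J'\subset J$ consist of the vertices not joined to $i$. Put $s=s_i$ and
$x=w_Jw_{J'}$. The element $x$ is an involution, and its inversions are the
positive coroots of $J$ that are not coroots of $J'$. Fix a reduced word
$\mathbf{x}$ for it, and consider the word
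\[
\fw=(s,\mathbf{x},s,\mathbf{x},\dots,\mathbf{x},s)
\]
with $2N$ blocks $\mathbf{x}$.

\medskip\noindent
\emph{Step 1: the word $\fw$ is reduced.} The weights $\omega=\omega_i$ and
$\omega'=2\omega_i-\alpha_i$ span a plane $V\subset\Lambda$, on which
\[
s\omega=\omega'-\omega,\quad s\omega'=\omega',\qquad
x\omega=\omega,\quad x\omega'=D\omega-\omega' .
\]
So $sx$ acts on $V$ with determinant $1$ and trace $D-2>2$. No nonzero power of
it has the eigenvalue $1$. Hence the reflections $s,sxs,sxsxs,\dots$ of $V$ have
pairwise distinct fixed lines.

It suffices to show that the coroots
$s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}^\vee$ are distinct up to sign. Within a
block they are. Regard them as linear forms on $V$. If a block is preceded by a
word for $g$, then its coroots have kernel $\bQ g\omega$, the fixed line of
$gxg^{-1}$. If a letter $s$ is preceded by a word for $g$, then its coroot has
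kernel $\bQ g\omega'$, the fixed line of $gsg^{-1}$. These lines are distinct, as
required.

\medskip
Let $w$ be the product of $\fw$, and put $Y=X_w$ and $Z=Z_\fw$. Let
$E_0,\dots,E_{2N}$ be the divisors belonging to the letters $s$, and put
$A_j=A_{Y,\Delta}(E_j)$. The divisors $E_0$ and $E_{2N}$ are not exceptional, and
the others are. Let $n_j=-\sum_l\pa{\alpha_{i_l}}{\alpha_i^\vee}e_l$, where $l$
runs over the $j$-th block. By Lemma \ref{mesh},
\begin{equation}\label{third}
A(n_j)\leq A_{j-1}+A_j .
\end{equation}

\medskip\noindent
\emph{Step 2: $DA_j\leq A(n_j)+A(n_{j+1})$ for $0<j<2N$.} Take a general gallery
in $E_j$. Let $y,y',y''$ be its members at the start of block $j$, between blocks
$j$ and $j+1$, and at the end of block $j+1$. They lie in one fiber $F$ of
$X\to G/P_J$. This fiber is the flag variety $L/B_L$ of the Levi subgroup on $J$.
Let $R\supset B_L$ be the parabolic subgroup of $L$ on $J'$, with Levi subgroup
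$L'$ and opposite unipotent radical $U_R^-$.

The BSDH variety of $\mathbf{x}$ maps onto $L/R$, so the image of $y''$ in $L/R$
is in general position with respect to $y$. We may thus identify $F$ with $L/B_L$
so that $y=B_L$ and $y''=gw_JB_L$ with $g\in L'$. The one-parameter group
$\alpha_i^\vee(t)$ centralizes $L'$, and so it fixes $y$ and $y''$. Let it act on
the part of the gallery between $y$ and $y''$. This defines a curve
$\phi:\bP^1\to E_j$, contracted by $f$.

Block $j$ has the form $(u_1(t_1)B_L,\ u_1(t_1)u_2(t_2)B_L,\ \dots)$, where the
$u_l$ are the negative root subgroups of its letters. In this chart the boundary
divisors are $t_l=0$, and $\alpha_i^\vee(t)$ multiplies $t_l$ by
$t^{-\pa{\alpha_{i_l}}{\alpha_i^\vee}}$. So the orders of contact of $\phi$ at
$0$ with the divisors of block $j$ are given by $n_j$. As $t\to0$, the point $y'$
tends to a point in its own $U_R^-$-orbit. Since $U_R^-$ fixes $y''$, the
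relative position of $y'$ and $y''$ remains $x$. Thus $\phi(0)$ lies on no
divisor of block $j+1$.

Conjugation by $gw_J$ inverts the action of $\alpha_i^\vee(t)$ on $F$. Reading
the gallery backwards from $y''$, we see in the same way that the orders of
contact at $\infty$ are given by $n_{j+1}$. There are no other intersections with
the components of $\partial Z-E_j$. Finally, $y'$ travels from the fixed
component through $B_L$ to the fixed component through $w_JB_L$. Therefore
\[
E_j\cdot\phi=\pa{\alpha_i}{w_J\alpha_i^\vee-\alpha_i^\vee}=-D,
\]
and Step 2 follows from Lemma \ref{curve}.

\medskip
By Step 2 and \eqref{third}, $(D-2)A_j\leq A_{j-1}+A_{j+1}$ for $0<j<2N$. If
$A_j\leq0$ for one of these $j$, then $\discrep(Y,\Delta)\leq-1$. Otherwise
\[
3A_j\leq A_{j-1}+A_{j+1}\quad(0<j<2N),\qquad A_0,A_{2N}\leq1 .
\]
Put $M_h=\max\{A_j:h\leq j\leq2N-h\}$. The maximum $M_0$ is attained at an end,
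so $M_0\leq1$. Moreover, $M_{h+1}\leq\frac23M_h$. Hence $A_N\leq(2/3)^N$, and in
both cases
\[
\discrep(X_w,\Delta)\leq(2/3)^N-1 .
\]
Since $N$ is arbitrary, the proof of Theorem \ref{sharp} is complete.\qed

\end{document}
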